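# A local decoder for the XYZ color code that reaches the hashing bound at large bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** The XYZ color code was introduced together with a cellular automaton decoder that is partially self-correcting under pure dephasing, but loses this property at finite noise bias. We prove that the same code has a local decoder whose memory time grows as a stretched exponential in the system size at finite bias $\zeta$. As $\zeta\to\infty$, the decoder tolerates an error probability of $\frac12-(1+o(1))\sqrt{\ln\zeta/(4\zeta)}$ per qubit in every cycle, together with rare measurement errors. This matches the hashing bound, including the constant in front of the square root. The decoder uses a finite-range rule to convert the biased noise into very weak noise on a coarse lattice, where a known toric-code automaton takes over. The proof compares two entropy derivatives by means of the fractal parity checks of the code.

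## 1 Introduction

A scalable quantum memory needs a code that tolerates strong noise and a decoder that keeps pace with it. Topological codes [1, 2] are attractive because their checks are local. If the decoder is local too, its communication requirements do not grow with the memory.

When dephasing dominates the noise, a change of basis on individual qubits can raise the threshold considerably. At infinite bias, thresholds of 50% have been proved for several tailored codes [3, 4], and Das et al. have given general sufficient conditions [5]. At finite bias the usual benchmark is the zero-rate hashing bound, which is the threshold guaranteed by random stabilizer codes. The XZZX code [6] and the domain wall color code [7] meet or exceed it in simulations. Replica duality arguments also predict thresholds near such entropy bounds [8, 9], but they are not proofs.

San Miguel, Williamson and Brown [4] introduced the XYZ color code, which under pure dephasing reduces to two copies of the Newman–Moore model [10]. They found numerically that a thermal cellular automaton gives a memory time that grows polynomially up to a critical system size. At finite bias they saw only a constant-factor gain, and their global decoder had a threshold between 9% and 14%. They asked whether the growth of the memory time can be extended to finite bias, and whether an efficient decoder can have a threshold that approaches 50% as the bias grows.

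Local decoding has advanced since then. Following earlier work of Harrington [11], Balasubramanian, Davydova and Lake built a fault-tolerant local automaton for the toric code [12]. Selub, Bhardwaj and Lake showed that every translation-invariant topological stabilizer code is locally decodable [13]. These theorems establish a positive threshold, but they do not show that it grows with the bias.

Here we prove that the XYZ color code has a local decoder with a stretched-exponential memory time and threshold

$$p_c(\zeta)\ \ge\ \frac12-(1+o(1))\sqrt{\frac{\ln\zeta}{4\zeta}}\qquad(\zeta\to\infty).\tag{1}$$

The hashing bound has the same expansion. We know of no earlier proof of Eq. (1) for this code, even with an optimal global decoder. The result is asymptotic in the bias, and the local rule is far too large to be practical.

Our contribution is to show that the physical error can be identified from nearby syndrome bits all the way up to the hashing bound. The argument draws on the area theorem of coding theory [14, 15], the comparison of derivatives used in percolation [16], the pinning lemma [17], the sampling argument of Katz and Trevisan [18], and Poisson approximation [19]. The passage from local to global recovery is a standard renormalization step, as in Refs. [20, 21].

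Sec. 2 describes the code and its fractal checks. Sec. 3 defines the decoder and states the two theorems. Sec. 4 derives local recovery from an entropy inequality, and Sec. 5 discusses what remains open. Appendix A treats the geometry of the checks, and Appendix B proves the entropy inequality.

## 2 The XYZ Color Code

### 2.1 The Model

Qubits sit on the black and white vertices of a honeycomb lattice on a torus. Each plaquette carries two stabilizers. The $A$-type acts as $X$ on black and $Z$ on white vertices, and the $B$-type acts as $Z$ on black and $Y$ on white vertices. The code has four logical qubits [4].

We label plaquettes by the sites of an $L\times L'$ torus, where $L\le L'\le 2L$ are multiples of three, and measure distances in the maximum norm. The black qubit $u$ touches the plaquettes $u,\ u+\mathbf e_1,\ u+\mathbf e_2$. The white qubit $u$ touches $u+\mathbf e_1,\ u+\mathbf e_2,\ u+\mathbf e_1+\mathbf e_2$.

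Let $z_u=1$ if the black qubit $u$ has a $Z$ or $Y$ error. Let $y_u=1$ if the white qubit $u$ has an $X$ or $Y$ error, and call such an error a *flip*. With shift operators $(t_iz)_x=z_{x-\mathbf e_i}$, the $A$-type syndrome is

$$\sigma=fz+gy,\qquad f=1+t_1+t_2,\qquad g=t_1+t_2+t_1t_2,\tag{2}$$

with arithmetic modulo 2.

The $B$-type syndrome has the same form after inverting the lattice. There $z$ records $Z$ or $X$ errors on white qubits, and $y$ records $X$ or $Y$ errors on black qubits. We decode these two *sectors* separately, so it suffices to study Eq. (2).

### 2.2 Noise Models

In each cycle, every qubit independently suffers $X$, $Y$ or $Z$ with probabilities $p_X,p_Y,p_Z$. Write $p=p_X+p_Y+p_Z$ and $\zeta=p_Z/(p_X+p_Y)$. Within a sector, all the bits $z_u$ and $y_u$ are independent. Entropies $\mathsf H$ are in nats, and $h$ is the binary entropy function.

If $p_X+p_Y=q$ and $p=\frac12-\epsilon$, the entropy of a single-qubit error is

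$$\ln2-2\epsilon^2+q\mathcal L+O(q+\epsilon^4),\qquad \mathcal L\equiv\ln(1/q).$$

The hashing bound is the point where this equals $\ln 2$, namely $2\epsilon^2=(1+o(1))q\mathcal L$. We therefore fix $\delta>0$ and assume

$$p_X+p_Y\le q,\qquad p\le\frac12-\sqrt{\frac{(1+\delta)q\mathcal L}{2}}.\tag{3}$$

Throughout, $q\to0$ at fixed $\delta$. Constants $C$ may depend on $\delta$ unless they are called absolute. The notation $\tilde O$ also hides fixed powers of $\mathcal L$.

### 2.3 Fractal Parity Checks

For $\ell=2^k$ we have $f^\ell=1+t_1^\ell+t_2^\ell$, and the support of $f^{\ell-1}$ is a Sierpinski triangle with $3^k$ points. Let $S$ be the support of $gf^{\ell-1}$. Any field $c$ with $fc=gy$ then satisfies

$$c_x+c_{x-\ell\mathbf e_1}+c_{x-\ell\mathbf e_2}=\sum_{u\in x-S}y_u .\tag{4}$$

Three bits of $c$ thus give the parity of the flips on a fractal of any size. We also need a local form of the known weight bound for fractal codes [22], which we prove in Appendix A.

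**Lemma 1**: Suppose that $e_x=1$, and that $e$ satisfies every check of $fe=0$ whose three sites lie within distance $2^j-1$ of $x$. Then $e$ has at least $3^j$ ones within that distance of $x$.

## 3 Local Decoder

### 3.1 Charges and Fluxes

We use the equivalence between color codes and toric codes [23] in the following form. Assign the three nonzero vectors of $\mathbb F_2^2$ to the three plaquette colors, and let $\chi(x)$ be the vector of plaquette $x$. The plaquettes touched by a qubit form a right triangle with corner $x$ and other vertices $x',x''$. If the qubit has an error in the given sector, add $\chi(x')$ to the edge $xx'$ and $\chi(x'')$ to the edge $xx''$. The three colors sum to zero, so the resulting 1-chain has boundary $\chi\sigma$.

Stabilizers give homologically trivial cycles. The colored string operators give all $2^4$ homology classes in each sector. Since there are $2^8$ logical classes, an error with zero syndrome is a stabilizer exactly when its cycles are trivial in both sectors.

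Set $R=\lceil q^{-1.01}\rceil$, and let $n$ be the largest power of three with $nR\le L$. We assume that $n$ is large. Divide the torus into an $n\times n$ grid of rectangular *cells* with sides between $R$ and $6R$, and call the boundary between two adjacent cells a *wall*.

The *flux* $\phi$ through a wall is the sum of the 1-chain over the edges that cross it. The *charge* of a cell is the sum of $\chi\sigma$ over the cell. On the coarse lattice, the boundary of $\phi$ is the charge. Decoding succeeds if we find $\phi$ up to a homologically trivial cycle.

### 3.2 The Local Rule

In each sector, every wall reads the syndrome within distance $2R$ of itself and outputs the most likely value $\hat\phi$ of its flux. This is a lookup table whose size is independent of $L$. We prove the following in Sec. 4.

**Theorem 1**: For every $\delta>0$ there is a $q_0>0$ such that, if $q\le q_0$ and Eq. (3) holds, then $\Pr(\hat\phi\ne\phi)\le q^{1/4}$ for each wall and each sector.

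The residual $\phi+\hat\phi$ has a boundary that each cell can compute. Its four binary components, two per sector, are therefore four toric-code decoding problems on an $n\times n$ torus.

### 3.3 Threshold and Memory Time

A random set of faults is *$p'$-bounded* if any $m$ given locations are all faulty with probability at most $p'^m$. We use two known results about the $n\times n$ toric code. Each holds for large $n$ and for $p'$ below a positive constant, with some constants $\alpha,\alpha'>0$.

1. There is a cellular automaton with a constant number of bits per site that decodes the perfect syndrome of a $p'$-bounded error. It fails with probability at most $\exp(-\alpha n^{\alpha'})$ [13].
2. For $n$ a power of three, there is a fixed circuit of bounded-size gadgets, each of which measures nearby checks and applies Pauli feedback. Suppose the faulty gadgets, including those with wrong measurement outcomes, form a $p'$-bounded set. Then the logical state can be recovered after $\exp(\alpha n^{\alpha'})$ steps, except with probability $\exp(-\alpha n^{\alpha'})$ [12].

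As in Ref. [4], we say that a memory has survived if an ideal final readout recovers the logical state.

**Theorem 2**: There are constants $\alpha,\alpha'>0$ with the following property. For every $\delta>0$ there is a $q_0>0$ such that, if $q\le q_0$, Eq. (3) holds and $L/R$ is large, then:

(a) After one cycle with perfect measurements, the local rule followed by minimum-weight matching runs in time polynomial in $L$ and fails with probability at most $e^{-\alpha L/R}$. Replacing matching by a cellular automaton gives a fully local decoder that fails with probability at most $\exp[-\alpha(L/R)^{\alpha'}]$.

(b) Suppose the noise acts in every cycle, and each measurement outcome is independently wrong with probability at most $q^3$. Then a local decoder preserves all four logical qubits for $\exp[\alpha(L/R)^{\alpha'}]$ cycles, except with probability $\exp[-\alpha(L/R)^{\alpha'}]$.

Taking $q=1/(2\zeta)$ gives Eq. (1). At infinite bias we may take $q$ as small as we like, so the theorem covers every $p<\frac12$.

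**Proof**: Whether a wall is estimated wrongly depends only on the noise in a bounded number of nearby cells. Any $m$ walls therefore include $m/C_0$ whose failures are independent, with $C_0$ absolute. By Theorem 1 the residual is $q^{1/(4C_0)}$-bounded.

Matching fails only if some self-avoiding cycle of length $m\ge n$ has at least $m/2$ faulty edges [1]. For $p'$-bounded noise this has probability at most $\sum_{m\ge n}2n^26^mp'^{m/2}$. This bound and result 1 prove (a).

For (b), store a Pauli frame $F$ of four bits per wall. In each cycle, apply the local rule to the difference of the last two measured syndromes, and add its output to $F$. Then run one step of the circuit of result 2 on each of the four components. The circuit reads the measured cell charges plus the boundary of $F$, and adds its feedback to $F$.

The sum of $F$ and the accumulated true flux evolves exactly like the error of a toric code under that circuit. A gadget is faulty only if one of its walls is estimated wrongly or one of its charges is misread. This has probability $O(q^{1/4}+R^2q^3)$, and depends on boundedly many cells in two consecutive cycles. The faults are thus $p'$-bounded with $p'\to0$ as $q\to0$. By result 2, the final readout finds the accumulated flux up to a trivial cycle. ∎

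## 4 Local Recovery at Finite Bias

### 4.1 Methodology

The decoder could always add simulated errors whose syndrome and flux it knows, and the most likely estimate does at least as well. We may therefore assume that $y_u$ has probability exactly $q$ and $z_u$ has probability exactly $\frac12-\epsilon$. We call $s=2\epsilon^2$ the *signal strength*. After renaming $\delta$, it suffices to prove Theorem 1 for $s=(1+3\delta)q\mathcal L$.

In Sec. 4.3 we recast the syndrome as a noisy observation $c+z$ of a field with $fc=gy$. For a region $\Omega$ and data $O$, we measure the uncertainty in $c$ by

$$\mu=\sum_{x\in\Omega}\mathbb E\operatorname{Var}\big((-1)^{c_x}\mid O\big).$$

Suppose that $O$ includes $c+z$ on $\Omega$. Let $\Theta$ be a variable that determines $c$ on $\Omega$, with $z|_\Omega$ independent of $\Theta$ and the remaining data. Raising the signal strength on $\Omega$ gives

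$$\partial_s\mathsf H(\Theta\mid O)\le-\mu.\tag{5}$$

To see this, let $m$ be the posterior mean of $(-1)^{c_x}$ given all the data except $c_x+z_x$. That bit lowers the entropy by $\mathbb E\,h(\frac12-\epsilon m)-h(\frac12-\epsilon)$. The derivative with respect to the value of $\epsilon$ at $x$ is

$$2\,\mathbb E[\operatorname{artanh}2\epsilon-m\operatorname{artanh}2\epsilon m]\ge4\epsilon\,\mathbb E(1-m^2).$$

Now use $ds=4\epsilon\,d\epsilon$, note that further conditioning lowers the mean variance, and sum over $x$. Since a weaker observation can be simulated from a stronger one, $\mu$ is also nonincreasing in $s$.

The central lemma bounds the entropy of the flips in terms of $\mu$. Its setting is as follows.

- $D$ is a set of at most $q^{-3}$ sites. The rectangle $\Omega$ contains every site within distance $w=\lceil q^{-0.7}\rceil$ of $D$.
- The bits $y_u$ are independent, with $\Pr(y_u=1)\le r$ and $q^{1.005}\le r\le q$.
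- $c$ is a random field on $\Omega$, and $O$ is any discrete random variable that determines $fc+gy$ wherever it is defined in $\Omega$.

Write

$$\pi_u=\Pr(y_u=1\mid O),\qquad \nu_u=\min(\pi_u,1-\pi_u),\qquad V=\sum_{u\in D}\mathbb E\nu_u,\qquad \omega=q^{1.995}|D|.$$

**Lemma 2**: For small enough $q$, the following hold.

(i) With an absolute constant $C$, we have $V\le Cr\mu+\omega$ and $\sum_{u\in D}\mathsf H(y_u\mid O)\le Cr\mathcal L\mu+\omega$.

(ii) There is an $\eta=\eta(\delta)\in(0,0.005)$ with the following property. Let $T$ be an independent random set that contains each site independently with probability $\Delta=q^\eta$, and let $I=\sum_{u\in D}\mathsf I(y_u;\,T,y_{T\setminus\{u\}}\mid O)$. If $y$ vanishes outside $D$ and $r\ge\Delta q$, then

$$\sum_{u\in D}\mathsf H(y_u\mid O)\le(1+\delta)\,r\mathcal L\mu+\tilde O(I)+\omega.$$

The proof is in Appendix B, and the idea is this. If a sparse sample reveals little about the other flips, then the uncertain flips on a typical translate of $S$ behave like a Poisson process. The parities in Eq. (4) are then nearly uniform, which makes the bits of $c$ nearly unbiased. Each such bit accounts for at most about $r\mathcal L$ of the flip entropy.

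We will also use the elementary bound

$$h(\nu)\le4\mathcal L(\nu+q^3),\tag{6}$$

which follows from $h(\nu)\le\nu\ln(e/\nu)$.

### 4.2 A Patch with Known Surroundings

**Lemma 3**: Let $D$ and $\Omega$ be as above. Let the flips have probability $q$ on $D$ and vanish elsewhere, and let $c$ be a function of $y$ with $fc+gy$ fixed. If $c+z$ is observed on $\Omega$ at strength $s\ge(1+2\delta)q\mathcal L$, then $\mathsf H(y\mid c+z)\le4q^{1.99}|D|$.

**Proof**: Hide each $y_u$ independently with probability $\tau$, and reveal it otherwise. Let $O$ consist of $c+z$, the revealed positions and their values. Put $H(\tau,s)=\mathsf H(y\mid O)$. By the chain rule,

$$G(\tau,s)\equiv\partial_\tau H=\sum_{u\in D}\mathsf H(y_u\mid O,\ u\text{ hidden}),$$

and $G$ is nondecreasing in $\tau$.

For $\tau\in[\Delta,1]$, apply Lemma 2 to the hidden flips, with $r=\tau q$. Their entropies sum to $\tau G$. Also $I=\tau G_\Delta$, where $G_\Delta(\tau,s)=G(\tau,s)-G((1-\Delta)\tau,s)$. With $\theta=(1+\delta)q\mathcal L$ and $\omega'=q^{1.99}|D|$, we obtain

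$$G\le Cq\mathcal L\mu+\omega',\qquad G\le\theta\mu+\tilde O(G_\Delta)+\omega'.\tag{7}$$

By Eqs. (5) and (7), $H$ barely increases along the lines $s=s_0+\theta\tau$. We remove the error term by iteration. Define

$$\Psi(s_0)=\max_{\Delta\le\tau\le1}H(\tau,s_0+\theta\tau),\qquad m=\lceil3/\eta\rceil,\qquad d=\frac{\delta q\mathcal L}{2m}.$$

If $\tau\ge\Delta$ and $s\ge s_0+d+\theta\tau$, then Eq. (5) gives $\mu\le\Psi(s_0)/d$. In this region the first bound in Eq. (7) gives $G\le G_*\equiv C\Psi(s_0)+\omega'$.

Take $s_1\in[s_0+d,s_0+2d]$ and $\tau_1\in[\Delta,1]$. Since $H(0,s)=0$, we have $H(\Delta,s_1+\theta\Delta)\le\Delta G_*$. Integrating along the line,

$$H(\tau_1,s_1+\theta\tau_1)\le\Delta G_*+\omega'+\tilde O\Big(\int_\Delta^{\tau_1}G_\Delta(\tau,s_1+\theta\tau)\,d\tau\Big).$$

Average this over $s_1$, and integrate first at fixed $s=s_1+\theta\tau$. Then $\tau$ runs over an interval with some upper end $\tau_+$, and

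$$\int G_\Delta\,d\tau\le\int_{(1-\Delta)\tau_+}^{\tau_+}G\,d\tau\le\Delta G_*.$$

The range of $s$ has length at most $\theta+d=O(d)$. Since $H$ is nonincreasing in $s$, we conclude that

$$\Psi(s_0+2d)\le\tilde O(\Delta)\,\Psi(s_0)+2\omega'.$$

Start from $\Psi(0)\le|D|$ and iterate $m$ times. As $\Delta^m\le q^3$, we get $\Psi(\delta q\mathcal L)\le4\omega'$. The case $\tau=1$ is the claim. ∎

### 4.3 A Patch with Unknown Surroundings

**Lemma 4**: Let $s=(1+3\delta)q\mathcal L$, and let $O$ be the syndrome within distance $R$ of a site $x$. Then

$$\mathbb E\operatorname{Var}(z_x\mid O)\le Cq^{0.99},\qquad \mathbb E\operatorname{Var}(y_x\mid O)\le Cq^{1.99}.$$

**Proof**: Let $\Omega_0$ be a square of side $R$. Choose $c$ uniformly at random on its left column and bottom row, and extend it to the other sites by $fc=gy$. At those sites $o=c+z$ satisfies $fo=\sigma$. On the left column and bottom row, $o$ is uniform and independent of $(y,z)$. Conditioning $(y,z)$ on $o$ is therefore the same as conditioning on this part of the syndrome.

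For $j\le200$, obtain $\Omega_j$ from $\Omega_0$ by removing $j\lfloor R/1000\rfloor$ outer layers. Let $s_j=(1+2\delta+j\delta/201)q\mathcal L$. Let $H_j$ be the entropy of $(y,c)$ on $\Omega_j$ given $o$ at strength $s_j$. Let $\mu_j$ be the value of $\mu$ for $\Omega_j$ at strength $s_{j+1}$. Eq. (5) gives

$$\mu_j\le CH_j/(q\mathcal L).\tag{8}$$

Now work at strength $s_{j+1}$. Obtain $\Omega\supseteq\Omega_{j+1}$ by removing $i$ layers from $\Omega_j$, where $w\le i\le\lfloor R/1000\rfloor$. Let $\Theta$ consist of $c$ on the left and bottom sides of $\Omega$, together with $y$ on its outer $w$ layers.

A given site contributes its $c$ for at most one value of $i$, and its $y$ for at most $w$ values. Bound the single-site entropies of $c$ by Eq. (6) and those of $y$ by Lemma 2(i), and average over $i$. For some $i$,

$$\mathsf H(\Theta\mid o)\le\frac{C\mathcal L}{R}(\mu_j+q^3R^2)+\frac{Cw}{R}(q\mathcal L\mu_j+q^{1.995}R^2)\le\frac{C\mathcal L\mu_j}{R}+q^{1.99}R^2.$$

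Let $D$ be $\Omega$ without its outer $w$ layers. The recursion for $c$ runs upward and to the right, so $\Theta$ is independent of the flips in $D$. Given $\Theta$, those flips determine $c$ on $\Omega$, and Lemma 3 applies. With Eq. (8) and $qR\ge q^{-0.01}$, this gives

$$H_{j+1}\le Cq^{0.01}H_j+5q^{1.99}R^2.$$

Since $H_0\le2R^2$, we get $H_{200}\le Cq^{1.99}R^2$. Eq. (8) then gives $\mu_{200}\le Cq^{0.99}R^2$. Lemma 2(i) gives $V\le Cq^{1.99}R^2$ for $\Omega_{200}$ without its outer $w$ layers.

This last square has at least $R^2/4$ sites, so each claimed bound holds at some site of $\Omega_0$, conditioned on $o$. All of $\Omega_0$ lies within distance $R$ of that site. Further conditioning only helps, and translation invariance extends the bounds to every site. ∎

The signal strength in Lemma 4 is asymptotically optimal. Given $y$ and $\sigma$, one row of $z$ determines the rest. Counting entropy on the torus therefore gives

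$$\mathsf H(y_u\mid\sigma)\ge h(q)+h(\tfrac12-\epsilon)-\ln2-O(1/L).$$

If $s\le(1-\delta)q\mathcal L$ and $L$ is large, this exceeds $\delta q\mathcal L/2$. By Eq. (6), the mean variance of $y_u$ is then of order $q$, even given the entire syndrome.

### 4.4 Recovering the Flux

**Proof of Theorem 1**: Draw a second error $(z',y')$ from the posterior given the syndrome that the wall reads. The most likely flux is correct at least as often as the flux of this sample. It thus suffices to show that $e=z+z'$ and $a=y+y'$ vanish next to the wall with probability at least $1-q^{1/4}$.

Near the wall, $fe=ga$. By Lemma 4, each site within distance $R$ of the wall has $\Pr(e_x=1)\le Cq^{0.99}$ and $\Pr(a_x=1)\le Cq^{1.99}$.

Choose $\ell=2^j$ within a factor of two of $q^{-1/2}$, so that $3^{-j}\le Cq^{0.79}$. Cover the sites next to the wall by $O(R/\ell)$ squares of side $\ell$. Suppose that $e$ or $a$ is nonzero on one of them. By Lemma 1, the concentric square of side $5\ell$ contains either a one of $a$ or at least $3^j$ ones of $e$. By Markov's inequality, the total probability is at most

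$$C\,\frac R\ell\,\ell^2\big(q^{1.99}+3^{-j}q^{0.99}\big)=O(q^{0.27}).$$

This is below $q^{1/4}$ for small $q$. ∎

## 5 Conclusion

We have shown that the XYZ color code, decoded locally, has a diverging memory time at finite bias and at error rates that asymptotically reach the hashing bound. This answers the two questions from Ref. [4] recalled in the introduction, although with a much more elaborate rule than the thermal automaton studied there.

Several limitations remain. We have not estimated $q_0$, and the proof makes it extremely small. The lookup table has $\exp O(R^2)$ entries, and we assume that it is evaluated without faults within one cycle. The circuit used in Theorem 2(b) is local but not translation invariant in space or time. Measurement errors must be much rarer than flips. Finally, our converse concerns recovery of the physical error, so a decoder that exploits degeneracy might still exceed Eq. (1). It would be interesting to settle this, and to find a simple message-passing rule based on Eq. (4) that approaches the same threshold.

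## References

1. E. Dennis, A. Kitaev, A. Landahl and J. Preskill, *Topological quantum memory*, J. Math. Phys. 43, 4452 (2002).
2. H. Bombin and M. A. Martin-Delgado, *Topological quantum distillation*, Phys. Rev. Lett. 97, 180501 (2006).
3. D. K. Tuckett et al., *Tailoring surface codes for highly biased noise*, Phys. Rev. X 9, 041031 (2019).
4. J. F. San Miguel, D. J. Williamson and B. J. Brown, *A cellular automaton decoder for a noise-bias tailored color code*, arXiv:2203.16534.
5. J. Das, S. Dhara, P. Medina, A. Pesah and A. Dua, *Clifford-deformed zero-rate LDPC codes with 50% biased noise thresholds*, arXiv:2605.15348.
6. J. P. Bonilla Ataides et al., *The XZZX surface code*, Nat. Commun. 12, 2172 (2021).
7. K. Tiurev et al., *The domain wall color code*, arXiv:2307.00054.
8. M. Ohzeki, *Accuracy thresholds of topological color codes on the hexagonal and square-octagonal lattices*, arXiv:0903.2102.
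9. L. H. English et al., *Duality constrains optimal thresholds in quantum error correction*, arXiv:2607.21160.
10. M. E. J. Newman and C. Moore, *Glassy dynamics and aging in an exactly solvable spin model*, Phys. Rev. E 60, 5068 (1999).
11. J. Harrington, *Analysis of quantum error-correcting codes: symplectic lattice codes and toric codes*, PhD thesis, Caltech (2004).
12. S. Balasubramanian, M. Davydova and E. Lake, *A local automaton for the 2D toric code*, arXiv:2412.19803.
13. N. Selub, A. Bhardwaj and E. Lake, *Local decoders for fault-tolerant quantum computation and translation-invariant stabilizer codes*, arXiv:2609.11457.
14. C. Méasson, A. Montanari, T. Richardson and R. Urbanke, *The generalized area theorem and some of its consequences*, IEEE Trans. Inf. Theory 55, 4793 (2009).
15. H. D. Pfister and G. Reeves, *From symmetry to capacity: nested codes on binary memoryless symmetric channels*, arXiv:2504.15394.
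16. M. Aizenman and G. Grimmett, *Strict monotonicity for critical points in percolation and ferromagnetic models*, J. Stat. Phys. 63, 817 (1991).
17. A. Montanari, *Estimating random variables from random sparse observations*, Eur. Trans. Telecommun. 19, 385 (2008).
18. J. Katz and L. Trevisan, *On the efficiency of local decoding procedures for error-correcting codes*, Proc. STOC (2000).
19. L. H. Y. Chen, *Poisson approximation for dependent trials*, Ann. Probab. 3, 534 (1975).
20. E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, *Group synchronization on grids*, Math. Stat. Learn. 1, 227 (2018).
21. S. Sang and T. H. Hsieh, *Stability of mixed-state quantum phases via finite Markov length*, Phys. Rev. Lett. 134, 070403 (2025).
22. B. Yoshida, *Information storage capacity of discrete spin systems*, arXiv:1111.3275.
23. A. Kubica, B. Yoshida and F. Pastawski, *Unfolding the color code*, New J. Phys. 17, 083026 (2015).
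24. L. Warnke, *On the method of typical bounded differences*, Combin. Probab. Comput. 25, 269 (2016).

## Appendix A: Geometry of the Fractal Checks

### A.1 Weights

**Proof of Lemma 1**: We use induction on $j$, the case $j=0$ being trivial. Each of the three checks containing $x$ contains a second one of $e$. Relative to $x$, the other sites of these checks have parity classes $\{10,01\}$, $\{10,11\}$ and $\{01,11\}$. Counting $x$ itself, there are thus ones in three different classes within distance 1 of $x$.

Since $f^2=1+t_1^2+t_2^2$, the restriction of $e$ to each class satisfies the same checks on a lattice of spacing two. By induction, each of the three classes has $3^{j-1}$ ones within distance $1+2(2^{j-1}-1)$ of $x$. ∎

### A.2 Overlaps

For an integer $M\ge1$, let $\hat S=S+\ell\{0,\dots,M-1\}^2$.

**Lemma 5**: Let $\ell=2^k$ with $k\ge3$.

(a) We have $3^{k-3}\le|S|\le3^{k+1}$. For every $v\ne0$, $|S\setminus(S+v)|\ge\alpha_0|S|$, where $\alpha_0=1/162$.

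(b) At most eight points of $S$ lie in other translates $S+\ell v$.

(c) For every $\gamma>0$ there is a $\beta\in(0,\gamma)$ such that, for fixed $M$, small $q$ and $3^k\le q^{-2}$, the set

$$\mathcal N=\{v:\ |\hat S\cap(\hat S+v)|\ge q^\beta|\hat S|\}$$

has at most $q^{-\gamma}$ elements.

**Proof**: (a) The upper bound on $|S|$ is clear. For $1\le m\le\ell-1$, row $m$ of $gf^{\ell-1}$, meaning the coefficient of $t_2^m$, is $(1+t_1)^{\ell-1-m}(1+t_1+t_1^2)$.

Let $v=(i,j)$, where by symmetry $j\ge0$, and put $e=(1+t_1^it_2^j)gf^{\ell-1}$. If $j\ge\ell/2$, rows $1,\dots,\ell/2-1$ of $e$ are the rows just given. Otherwise rows $j+1,\dots,\ell-1$ are those rows multiplied by $1+t_1^i(1+t_1)^j\ne0$.

In either case $e$ has $\ell/2-1$ consecutive nonzero rows, each equal to $1+t_1$ times the next. This relation is $fe=0$. Applying Lemma 1 at a one in the middle row shows that $e$ has weight at least $3^{k-3}$. The same argument bounds $|S|$. Finally, the weight of $e$ equals $2|S\setminus(S+v)|$.

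(b) The set $S$ lies in $[0,\ell)^2$, except possibly for $(\ell,0)$, $(\ell,1)$, $(0,\ell)$ and $(1,\ell)$.

(c) Let $S_0$ be the support of $f^{\ell-1}$. The $k$ binary digit pairs of a uniform point of $S_0$ are independent and uniform on $\{00,10,01\}$. Take $m$ independent points $x_i$ of this kind. We count the residues $v$ for which every $x_i+v$ lies in $S_0$ modulo $\ell$, building $v$ from its lowest digit upward.

Given the lower digits, the next digit pair of $x_i+v$ surely avoids $11$ if the digit pair of $v$ equals the incoming carry. Otherwise it does so with probability $2/3$. Apart from the most common carry, each carry value occurs for at most $m/2$ points. The expected number of extensions is therefore at most $1+3(2/3)^{m/2}$. Each residue has at most four representatives in $(-\ell,\ell)^2$, so

$$\sum_v\Big(\frac{|S_0\cap(S_0+v)|}{3^k}\Big)^m\le4\big(1+3(2/3)^{m/2}\big)^k.$$

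Choose $m$ so that the right side is at most $4q^{-\gamma/3}$, and set $\beta=\gamma/(3m)$. The set $\hat S$ is covered by $3M^2$ translates of $S_0$. If $v\in\mathcal N$, one of these overlaps the shift by $v$ of one of them in at least $q^\beta3^k/C$ points. Markov's inequality gives $|\mathcal N|\le Cq^{-2\gamma/3}$. ∎

## Appendix B: The Entropy Inequality

In this appendix we prove Lemma 2. A quantity is *negligible* if it is smaller than every power of $q$. All random variables below are bounded by fixed powers of $1/q$, so events of negligible probability contribute negligibly to expectations.

### B.1 Typical Configurations

Fix constants $\gamma\le0.001$, $M$, $J$ and $\lambda_0>0$, to be specified below. Let $\ell$ be the smallest power of two with $\lambda\equiv r|S|\ge\lambda_0$. By Lemma 5, $\lambda\le243\lambda_0$ and $\ell=O(q^{-0.64})$. All the sites that we use thus lie in $\Omega$.

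Say that $v$ is *near* $u$ if $v-u\in\mathcal N$, and *far* from $u$ otherwise. In particular, $u$ is near itself. For $F\in\{S,\hat S\}$, let $n^F_{u,x}$ count the flips in $x-F$ that are far from $u$. Call $y$ *typical* if both of the following hold.

1. Every translate $x-\hat S$ that meets $D$ contains at most $\mathcal L$ flips.
2. For all $u\in D$, both choices of $F$, and $\psi(n)$ equal to $n$, $(n-\lambda)_+$ or $\binom n{J+1}$,

$$\frac1{|F|}\sum_{x\in u+F}\psi(n^F_{u,x})\le\mathbb E\,\psi\big(\mathrm{Bin}(|F|,r)\big)+q^{\beta/3}.\tag{9}$$

Atypical configurations have negligible probability. For the first condition this is a binomial tail bound, since $r|\hat S|$ is bounded.

For the second, we use the Bernstein form of the bounded differences inequality [24]. Consider a function of independent bits of mean at most $r$, in which bit $v$ changes the value by at most $d_v$. It exceeds its mean by $t$ with probability at most

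$$\exp\Big[-\frac{t^2}{2r\sum_vd_v^2+\frac23t\max_vd_v}\Big].$$

Apply this to the left side of Eq. (9), with the counts truncated at $\mathcal L$. Only far sites enter, so $\max_vd_v=\tilde O(q^\beta)$. Also $r\sum_vd_v=\tilde O(1)$. The bound is negligible at $t=q^{\beta/3}$, and remains so after a union bound over $u$.

### B.2 Isolated Differences and Part (i)

Let $(y',c')$ be a second, conditionally independent sample of $(y,c)$ given $O$. Put $a=y+y'$ and $e=c+c'$. Then $fe=ga$, the expected weight of $e$ on $\Omega$ is $\mu/2$, and $\mathbb E[a_u\mid O]\ge\nu_u$. Define

$$\Gamma(v)=\frac{|S\cap(S+v)|}{|S|},\qquad \kappa_u=\sum_{v\text{ far from }u}\Gamma(u-v)\,a_v .$$

Suppose that $a_u=1$, and that $a$ is nonzero on at most one other site near $u$. By Lemma 5(a), there are at least $(\alpha_0-\kappa_u)|S|$ sites $x$ for which $u$ is the only one of $a$ in $x-S$. By Eq. (4), each is a one of $f^\ell e$, whose weight is at most three times that of $e$.

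If $a$ has three or more ones near $u$, then $y$ or $y'$ has two flips there. This has probability at most $q^{2-2\gamma}$. Hence, for any set $U\subseteq D$ determined by $O$,

$$\mathbb E\sum_{u\in U}a_u(\alpha_0-\kappa_u)\le\frac{3r\mu}{2\lambda}+q^{2-2\gamma}|D|.\tag{10}$$

To prove part (i), take $U=D$, $M=1$, $\gamma=0.001$ and $\lambda_0=\alpha_0/(8\cdot243)$. When $y$ and $y'$ are typical, Eq. (9) gives $\kappa_u\le2\lambda+o(1)\le\alpha_0/2$. Thus

$$V\le Cr\mu+Cq^{1.998}|D|\tag{11}$$

with $C$ absolute. Together with Eq. (6), this proves part (i).

### B.3 Sampling

We turn to part (ii), and may assume that $\delta<1/10$. Set

$$N=\lceil4/\delta\rceil,\quad K=\lceil12N^3/\delta\rceil,\quad M=N2^K,\quad \Lambda_0=N^2+3,\quad \lambda_0=\Lambda_0/\delta^4,$$

and $\gamma=\min(\delta,0.001)$. The integer $J$ is chosen in Sec. B.4, and $\eta=\beta/(2J)$. We write $\mathcal E$ for any quantity bounded by

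$$o(r\mu)+\tilde O(I)+\tilde O(q^{1.998}|D|).$$

By Eq. (11), this includes any quantity that is $o(V)$.

**Lemma 6**: For $u\in D$ and $x\in u+\hat S$, let $\Phi_{u,x}$ be a multilinear polynomial of degree at most $J$ in the bits $y_v$ with $v\in x-\hat S$ far from $u$. Suppose that its coefficients are determined by $O$ and bounded by a constant. Let $\Phi_u=|\hat S|^{-1}\sum_x\Phi_{u,x}$. Then

$$\Big|\sum_{u\in D}\mathbb E[(y_u-\pi_u)\Phi_u]\Big|\le\mathcal E.$$

**Proof**: We estimate $\Phi_u$ from the sample $T$. Keep a monomial of degree $j$ only if all its sites lie in $T$, and then multiply it by $\Delta^{-j}$. Given $(y,O)$, this estimate is unbiased.

Suppose that $y$ is typical. Each $\Phi_{u,x}$ then has $\tilde O(1)$ nonzero monomials, so its estimate has second moment $\tilde O(\Delta^{-J})$. The estimates for $x$ and $x'$ are independent unless $x-\hat S$ and $x'-\hat S$ share a far flip. For a given $x$, at most $\mathcal Lq^\beta|\hat S|$ values of $x'$ do so. The average therefore has variance $\tilde O(q^\beta\Delta^{-J})=\tilde O(q^{\beta/2})$.

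For typical $y$ we also have $|\Phi_u|=\tilde O(1)$. Clip the estimate to this range, which does not increase its error, and call the result $\hat\Phi_u$. Since $\mathbb E|y_u-\pi_u|\le2\mathbb E\nu_u$, replacing $\Phi_u$ by $\hat\Phi_u$ changes the sum by $o(V)$ plus a negligible term.

Let $\pi'_u$ be the posterior of $y_u$ given $O$, $T$ and $y_{T\setminus\{u\}}$. These data determine $\hat\Phi_u$, so

$$|\mathbb E[(y_u-\pi_u)\hat\Phi_u]|\le\tilde O(\mathbb E|\pi'_u-\pi_u|).$$

The relative entropy of $\pi'_u$ with respect to $\pi_u$ is at least $(\sqrt{\pi'_u}-\sqrt{\pi_u})^2$, and $\mathbb E[(\sqrt{\pi'_u}+\sqrt{\pi_u})^2\mid O]\le4\pi_u$. The same holds for the complementary probabilities. The mean relative entropies sum to $I$, so Cauchy–Schwarz gives $\sum_u\mathbb E|\pi'_u-\pi_u|\le2\sqrt{VI}$. Finally, $\tilde O(\sqrt{VI})\le V/\mathcal L+\tilde O(I)$. ∎

### B.4 Poisson Approximation

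Call $u\in D$ *dilute* if $\pi_v<q^{2\gamma}$ for every $v$ near $u$. The posterior mean number of flips near a dilute site is at most $q^\gamma$.

Let $Q$ be a nonzero polynomial with exponents in $[0,M)^2$, and let $S_Q\subseteq\hat S$ be the support of $Q^\ell gf^{\ell-1}$. Up to a bit determined by $O$, the value $(Q^\ell f^\ell c)_x$ is the parity of the flips in $x-S_Q$. For $x\in D+\hat S$, define

$$b_Q(x)=\Big|\mathbb E\big[(-1)^{(Q^\ell f^\ell c)_x}\mid O\big]\Big|,\qquad \Lambda_Q(x)=\sum_{u\in x-S_Q\text{ dilute}}\pi_u,$$

$$\xi_Q(x)=\big(b_Q(x)-e^{-2\Lambda_Q(x)}\big)_+ .$$

**Lemma 7**: If $J$ is a large enough constant, then $\Xi\equiv\sum_Q\sum_x\mathbb E\,\xi_Q(x)\le\delta\mu+\mathcal E/r$.

**Proof**: Fix $Q$. For $\rho\in[0,2]$, let $\rho_v=\rho$ at dilute sites and $\rho_v=2$ elsewhere. Put

$$\Pi_x=\prod_{v\in x-S_Q}(1-\rho_vy_v),\qquad \varphi_x(\rho)=\mathbb E[\Pi_x\mid O].$$

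Then $|\varphi_x(0)|\le1$ and $|\varphi_x(2)|=b_Q(x)$. Integrating the derivative of $e^{\rho\Lambda_Q(x)}\varphi_x(\rho)$ gives

$$\xi_Q(x)\le\int_0^2|\varphi_x'+\Lambda_Q(x)\varphi_x|\,d\rho.$$

Let $\Pi_x^{(u)}$ be the product without the factor at $u$. Then

$$\varphi_x'+\Lambda_Q(x)\varphi_x=\sum_{u\in x-S_Q\text{ dilute}}\mathbb E\big[\pi_u\Pi_x-y_u\Pi_x^{(u)}\mid O\big].$$

Multiply by the sign of the left side, which is determined by $O$. Sum over $x$, take expectations, and divide by $|\hat S|$. We bound the result in three steps.

First, drop from both products all the factors near $u$. Every factor lies in $[-1,1]$, so the term of a dilute $u$ changes by at most

$$2q^\gamma\pi_u+2\Pr(y_u=1\text{ and another flip lies near }u\mid O).$$

The total change is at most $2q^\gamma V+2q^{2-\gamma}|D|\le\mathcal E$. Each term is now $\pi_u-y_u$ times a product over far sites.

Second, truncate this product at degree $J$. By Taylor's theorem applied to $t\mapsto\prod(1-t\rho_vy_v)$, the error is at most $2^{J+1}\binom{n}{J+1}$ with $n=n^{\hat S}_{u,x}$. By Eq. (9), the total change is at most $2\varepsilon_JV+\mathcal E$, where

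$$\varepsilon_J=\frac{(2r|\hat S|)^{J+1}}{(J+1)!}.$$

Third, Lemma 6 bounds what remains by $\mathcal E$.

It follows that $\sum_x\mathbb E\xi_Q(x)\le|\hat S|(4\varepsilon_JV+\mathcal E)$. Both $r|\hat S|$ and the number of polynomials $Q$ are bounded independently of $J$, so $\varepsilon_J\to0$ as $J\to\infty$. Eq. (11) completes the proof. ∎

### B.5 From Uniform Parities to Unbiased Bits

Write $\Lambda=\Lambda_1$ and $W=\{x:\Lambda(x)\ge\Lambda_0\}$. From here on, $O(\cdot)$ hides only absolute constants.

**Lemma 8**: We have $\mathbb E\sum_{x\notin W}\Lambda(x)\le2\Lambda_0(3\mu+\Xi)$ and $\mathbb E|W|\le(1+O(\delta))\mu+O(\Xi)$.

**Proof**: For $0\le j\le K$, let $Q_j=f^{2^j-1}$ and $\ell_j=2^j\ell$. Then $Q_j^\ell f^\ell=f^{\ell_j}$ has three terms. Two posterior samples can disagree on a parity only if they disagree on one of its bits. Hence

$$\mathbb E\sum_x\big(1-b_{Q_j}(x)\big)\le\mathbb E\sum_x\big(1-b_{Q_j}(x)^2\big)\le3\mu.\tag{12}$$

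For $x\notin W$ we have $1-e^{-2\Lambda(x)}\ge\Lambda(x)/(2\Lambda_0)$. The case $j=0$ of Eq. (12) gives the first claim.

For the second claim, Lemma 5(b) shows that $\Lambda_Q(x)\ge\Lambda_0-8q^{2\gamma}$ whenever $x\in W+\ell\operatorname{supp}Q$. For such $x$,

$$b_Q(x)\le2^{-N^2}+\xi_Q(x).\tag{13}$$

Let $W_j=W+\ell\operatorname{supp}Q_j$, so that $W_0=W$ and $W_{j+1}=W_j+\ell_j\{0,\mathbf e_1,\mathbf e_2\}$. Eqs. (12) and (13) give $\mathbb E|W_K|\le6\mu+2\Xi$. We can therefore fix a $j<K$ with

$$\mathbb E|W_{j+1}\setminus W_j|\le(6\mu+2\Xi)/K.$$

Call $x$ *full* if $x-\ell_jv\in W_j$ for all $v\in[0,N)^2$. For each such $v$, shifting one step at a time shows that $|W_j\setminus(W_j+\ell_jv)|\le2N|W_{j+1}\setminus W_j|$. The expected number of points of $W_j$ that are not full is thus at most

$$2N^3(6\mu+2\Xi)/K\le\delta(\mu+\Xi).$$

Fix the value of $O$ and a full $x$, and consider the $N^2$ bits $(f^{\ell_j}c)_{x-\ell_jv}$ with $v\in[0,N)^2$. A nontrivial parity of these bits corresponds to $Q=P^{2^j}Q_j$, for a nonzero polynomial $P$ with exponents in $[0,N)^2$. No terms cancel in this product, because $Q_j$ has exponents in $[0,2^j)^2$. Eq. (13) therefore applies to every such $Q$.

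Relative entropy is at most the $\chi^2$ divergence. The posterior entropy of the $N^2$ bits is consequently at least

$$N^2\ln2-\sum_Pb_Q(x)^2\ge N^2\ln2-1-\sum_Q\xi_Q(x).$$

These bits are functions of the $(N+1)^2$ bits $c_{x-\ell_jv}$ with $v\in[0,N]^2$. A bit whose sign has mean $m$ has entropy at most $\ln2-m^2/2$. Subadditivity of entropy now gives

$$\sum_{v\in[0,N]^2}\operatorname{Var}\big((-1)^{c_{x-\ell_jv}}\mid O\big)\ge(N+1)^2-4(N+1)-2\sum_Q\xi_Q(x).$$

Sum over full $x$ and take expectations. Each site appears at most $(N+1)^2$ times on the left, so the expected number of full points is at most $(\mu+\Xi)/(1-\delta)$. Since $W\subseteq W_j$, the second claim follows. ∎

### B.6 Proof of Part (ii)

We bound $\sum_u\mathbb E\,h(\pi_u)$ by dividing $D$ into three classes of sites.

*Dilute sites.* Their entropy is $|S|^{-1}\sum_x\sum_{u\in x-S\text{ dilute}}h(\pi_u)$. For $x\notin W$ we bound the inner sum by Eq. (6). For $x\in W$, concavity bounds it by

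$$|S|\,h\big(\Lambda(x)/|S|\big)\le\Lambda(x)\ln|S|\le(1+2\delta)\mathcal L\,\Lambda(x),$$

where we used $|S|=\lambda/r$ and $r\ge q^{1+\delta}$.

We next control the set $X=\{x:\Lambda(x)>(1+\delta)\lambda\}$. If $u$ is dilute and $x\in X\cap(u+S)$, then

$$\mathbb E[(n^S_{u,x}-\lambda)_+\mid O]\ge\delta\lambda-q^\gamma\ge\delta\lambda/2.$$

For typical $y$, Eq. (9) bounds the average of $(n^S_{u,x}-\lambda)_+$ over $x\in u+S$ by $\sqrt\lambda+o(1)$. So $X$ contains at most a fraction $3/(\delta\sqrt\lambda)\le3\delta$ of $u+S$, up to a term of negligible mean. Weighting by $\pi_u$ and summing over dilute $u$ gives

$$|S|^{-1}\,\mathbb E\sum_{x\in X}\Lambda(x)\le3\delta V+\mathcal E.$$

The mean entropy of the dilute sites is therefore at most

$$(1+2\delta)\mathcal L\big[(1+\delta)r\,\mathbb E|W|+3\delta V\big]+\frac{4r\mathcal L}{\lambda}\,\mathbb E\sum_{x\notin W}\Lambda(x)+\mathcal L\mathcal E.$$

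By Lemmas 7 and 8 and Eq. (11), this is at most $(1+O(\delta))r\mathcal L\mu+\mathcal L\mathcal E$.

*Other sites with $\nu_u\ge q^{4\gamma}$.* Here $h(\pi_u)\le(1+4\gamma\mathcal L)\nu_u$. By Eq. (11) and $\gamma\le\delta$, these sites contribute at most $O(\delta)r\mathcal L\mu+\mathcal L\mathcal E$.

*The remaining sites.* Let $U$ be this set. We show that $\mathbb E\sum_{u\in U}a_u\kappa_u\le\mathcal E$, and then apply Eq. (10).

Let $d_u$ and $d'_u$ indicate that $y_u$ and $y'_u$ differ from their most likely value given $O$. Then $a_u\le d_u+d'_u$, so

$$\mathbb E[a_ua_v\mid O]\le4\nu_u\nu_v+2\operatorname{Cov}(d_u,d_v\mid O).$$

The covariance equals $\pm\mathbb E[(y_u-\pi_u)y_v\mid O]$, with a sign determined by $O$. Moreover, $\Gamma(u-v)$ is the fraction of $x\in u+S$ for which $v\in x-S$. Lemma 6, applied to linear polynomials, bounds the total contribution of the covariances by $\mathcal E$.

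For the product terms, note that a site $u\in U$ is not dilute, so

$$\nu_u<q^{4\gamma}\le q^{2\gamma}\sum_{b\in\mathcal N}\pi_{u+b}.$$

Since $y$ vanishes outside $D$, a typical $y$ has at most $\mathcal L$ flips in every translate of $-S$. Hence, for every $x$,

$$\sum_{u\in U\cap(x-S)}\nu_u\le q^\gamma\big(\mathcal L+|S|\Pr(y\text{ atypical}\mid O)\big).$$

Averaging over $x\in v+S$ gives the same bound on $\sum_{u\in U}\Gamma(u-v)\nu_u$. The product terms thus contribute $o(V)$ plus a negligible term, which is at most $\mathcal E$.

Eq. (10) now gives $\mathbb E\sum_{u\in U}\nu_u\le O(r\mu/\lambda)+\mathcal E$. By Eq. (6), this class also contributes at most $O(\delta)r\mathcal L\mu+\mathcal L\mathcal E$.

Adding the three classes, we obtain

$$\sum_{u\in D}\mathsf H(y_u\mid O)\le(1+O(\delta))\,r\mathcal L\mu+\tilde O(I)+\tilde O(q^{1.998}|D|).$$

The last term is at most $\omega$ for small $q$. Rescaling $\delta$ by an absolute constant proves Lemma 2. ∎
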